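\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rset}{\mathbb{R}}
\newcommand{\pset}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\inter}{\mathrm{int}\,}
\newcommand{\conv}{\mathrm{conv}\,}

\title[Carath\'eodory Numbers with Gaps]{The truncated Moment Problem with Gaps:
A short Proof for the Carath\'eodory Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sA=\{1,x^{d_2},\dots,x^{d_m}\}$ be a set of monomials whose highest
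degree is even, and let $\sB$ be its homogenization. Di~Dio and Schm\"udgen
proved that, under a condition on the zeros of a Schur polynomial, the
Carath\'eodory numbers of $\sA$ on the real line and of $\sB$ on the projective
line are both $\lceil m/2\rceil$. We give a short and self-contained proof of
this theorem. The difficult step is to avoid an atom at infinity. Here it is
done by a single linear inequality, which settles the affine and the projective
problem together.
\end{abstract}

\maketitle

\textbf{Key words:} truncated moment problem, Carath\'eodory number, monomials
with gaps, non-negative polynomials

\section{Introduction}

This note is concerned with the main result of P.~J.~di~Dio and K.~Schm\"udgen
\cite[Thm.~45]{dDS}, which determines the Carath\'eodory number for a class of
truncated moment problems in one variable. Our aim is a simpler proof.

We fix integers $0=d_1<d_2<\dots<d_m=2d$, where $d\geq 1$, and put
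\[
\sA:=\{x^{d_1},\dots,x^{d_m}\},\qquad
\sB:=\{x^{d_1}y^{2d-d_1},\dots,x^{d_m}y^{2d-d_m}\}.
\]
The linear span of $\sA$ is denoted by $\cA$, and $s_\sA(x)$, $s_\sB(x,y)$ are
the vectors in $\rset^m$ formed by these monomials. For $s\in\rset^m$, the
linear functional $L_s$ on $\cA$ is given by $L_s(x^{d_j})=s_j$.

The \emph{moment cone} $\cS_\sA$ consists of the vectors $s=\int s_\sA\,d\mu$,
where $\mu$ is a positive Radon measure on $\rset$ for which $s_\sA$ is
integrable. The least number of atoms of a finitely atomic measure representing
$s$ is written $\cat_\sA(s)$, and the supremum of these numbers over $\cS_\sA$
is the \emph{Carath\'eodory number} $\cat_\sA$. In the same way we define
$\cS_\sB$, $\cat_\sB(s)$, and $\cat_\sB$, using measures on the real projective
line $\pset^1$. Points of $\pset^1$ are represented by unit vectors. Since
$s_\sB(\lambda v)=\lambda^{2d}s_\sB(v)$, other representatives would only
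rescale the masses. Finally, $\cN_\sA$ is the least $\ell$ for which the
derivative of the moment map
\[
S_{\ell,\sA}(c_1,\dots,c_\ell,x_1,\dots,x_\ell):=\sum_{i=1}^\ell c_is_\sA(x_i),
\qquad c_i\geq 0,
\]
has rank $m$ at some point, and $\cN_\sB$ is defined likewise. The theorem of
di~Dio and Schm\"udgen says that
$\cat_\sA=\cat_\sB=\cN_\sA=\cN_\sB=\lceil m/2\rceil$ if a certain Schur
polynomial satisfies a non-vanishing condition.

The note has two further sections. In Section~\ref{sec:zeros} we bound
$\cat_\sA$ and $\cat_\sB$ by means of zeros of non-negative polynomials. The
essential step is Proposition~\ref{prop:interior}. In Section~\ref{sec:gaps} we
recall the Schur condition and deduce the theorem in its original form
(Theorem~\ref{thm:main}). We also observe that the condition forces $m$ to be
odd. The only facts used without proof are the separation theorems for convex
cones in $\rset^m$, the compactness of the convex hull of a compact set (see
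\cite[\S\S\,11, 17]{Rock}), and the fact that a polynomial map
$\rset^n\to\rset^m$ with $n<m$ has an image of Lebesgue measure zero.

The case without gaps is classical, see \cite{Richter}, and so is the device of
removing the largest possible point mass in order to reach the boundary of a
moment cone, see \cite{KS}. For $\{1,x,\dots,x^{2d}\}$, the prescribed atoms
that lead to mass at infinity are described in \cite{BKRSV}. The plan of
removing a point mass \emph{close to infinity} is taken from \cite{dDS}. There
the projective problem is solved first, by way of homogeneous determinant
formulas and a description of the boundary by singular measures. The affine
problem is then treated by cutting a tube around a line segment into three parts
and perturbing the segment inside the tube. Di~Dio and M.~Kummer
\cite[Lem.~3.6]{dDK} recognized that only the number of zeros of non-negative
polynomials matters, and the bound for $\cat_\sA$ in Corollary~\ref{cor:upper}
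is theirs. Their proof, the closest to ours that we know, keeps the tube and
appeals to the continuity of the maximal mass.

What is new here is the choice (\ref{eq:w}) of the atom, together with the
inequality (\ref{eq:key}). They replace the tube argument and the study of the
maximal mass as a function, and they make a separate projective step
unnecessary. We need neither singular measures, nor the homogeneous determinant
formulas, nor the Richter--Tchakaloff Theorem.

\section{Carath\'eodory Numbers and Zeros of non-negative Polynomials}
\label{sec:zeros}

Let $r$ be the largest number of distinct real zeros of a polynomial
$f\in\cA\setminus\{0\}$ with $f\geq 0$ on $\rset$. We write
\[
e:=s_\sB(1,0)=(0,\dots,0,1)^T
\]
for the moment vector of the point at infinity. At all other points of
$\pset^1$, the vector $s_\sB$ is a positive multiple of some
$s_\sA(x)=s_\sB(x,1)$. The first two lemmas are standard.

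\begin{lem}\label{lem:cone}
The cone $\cS_\sB$ is closed and consists of the finite sums
\begin{equation}\label{eq:rep}
t=\sum_{i=1}^\ell c_is_\sA(x_i)+\gamma e,\qquad
\ell\geq0,\quad c_i>0,\quad \gamma\geq 0,\quad x_i\in\rset\ \text{distinct}.
\end{equation}
It contains $\cS_\sA$, and $\cS_\sA$ has interior points.
\end{lem}

\begin{proof}
The set $\Gamma:=\{s_\sB(x,y):x^{2d}+y^{2d}=1\}$ is compact and lies in the
hyperplane $t_1+t_m=1$. Hence $K:=\rset_{\geq0}\cdot\conv\Gamma$, which is the
set of all sums (\ref{eq:rep}), is a closed convex cone. Being an intersection
of closed half-spaces through $0$, it contains all integrals of $K$-valued
functions against positive measures. Thus $\cS_\sA\subseteq K=\cS_\sB$. The
monomials are linearly independent, so the convex cone $\cS_\sA$ spans
$\rset^m$ and has interior points.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $t\in\partial\cS_\sB$. There is an $f\in\cA\setminus\{0\}$, $f\geq0$, such
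that $L_t(f)=0$ and $L_w(f)>0$ for all $w\in\inter\cS_\sB$. Every
representation (\ref{eq:rep}) of $t$ satisfies
\begin{equation}\label{eq:boundary}
\ell\leq r\qquad\text{and}\qquad \gamma L_e(f)=0.
\end{equation}
If $t\in\cS_\sA$, then $\cat_\sA(t)\leq r$.
\end{lem}

\begin{proof}
A supporting hyperplane at $t$ gives an $f\neq0$ such that $w\mapsto L_w(f)$
vanishes at $t$ and is non-negative on $\cS_\sB$, hence positive on its
interior. Taking $w=s_\sA(x)$ shows that $f\geq0$. All terms of
$0=L_t(f)=\sum_ic_if(x_i)+\gamma L_e(f)$ are non-negative, so they vanish. This
gives (\ref{eq:boundary}). If a measure $\mu$ on $\rset$ represents $t$, then
$\int f\,d\mu=0$, so $\mu$ is supported on the at most $r$ zeros of $f$.
\end{proof}

We come to the main step. The idea is that a distant atom can carry the whole
highest moment while hardly affecting the lower ones.

\begin{prop}\label{prop:interior}
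Every $s\in\inter\cS_\sB$ has a representing measure on $\rset$ with at most
$r+1$ atoms.
\end{prop}

\begin{proof}
Since $x^{-2d}s_\sA(x)\to e$ as $|x|\to\infty$, we can fix $x\neq0$ such that,
with $u:=x^{-2d}s_\sA(x)$,
\begin{equation}\label{eq:w}
w:=s+s_m(e-u)\in\inter\cS_\sB.
\end{equation}
The last coordinate is non-negative on the closed cone $\cS_\sB$, and $u_m=1$.
So there is a largest $c$ with $t:=s-cu\in\cS_\sB$, and $0\leq c\leq s_m$. By
maximality, $t\in\partial\cS_\sB$. Write $t$ in the form (\ref{eq:rep}) and take
$f$ from Lemma~\ref{lem:boundary}. From $w=t+s_me-(s_m-c)u$, $L_t(f)=0$, and
$L_u(f)\geq 0$ we get
\begin{equation}\label{eq:key}
0<L_w(f)=s_mL_e(f)-(s_m-c)L_u(f)\leq s_mL_e(f).
\end{equation}
Hence $L_e(f)\neq 0$, and (\ref{eq:boundary}) gives $\gamma=0$ and $\ell\leq r$.
Therefore $s=t+cu$ is represented by
$\sum_{i=1}^\ell c_i\delta_{x_i}+cx^{-2d}\delta_x$.
\end{proof}

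\begin{cor}\label{cor:upper}
$\cat_\sA\leq r+1$ and $\cat_\sB\leq r+1$.
\end{cor}

\begin{proof}
Recall that $\cS_\sA\subseteq\cS_\sB$. For both problems, boundary points of
$\cS_\sB$ are covered by Lemma~\ref{lem:boundary} and interior points by
Proposition~\ref{prop:interior}.
\end{proof}

\section{Carath\'eodory Numbers: Monomials with Gaps}\label{sec:gaps}

From now on, $k:=\lceil m/2\rceil$. The Schur polynomial $p_\sA$ is defined by
\begin{equation}\label{eq:schur}
\det\big(s_\sA(z_1),\dots,s_\sA(z_m)\big)
=p_\sA(z_1,\dots,z_m)\prod_{1\leq i<j\leq m}(z_j-z_i).
\end{equation}

\begin{dfn}[\cite{dDS}]\label{dfn:Z}
For $m=2k$, let $\cZ\subseteq\rset^k$ be the zero set of
\[
q_\sA(x_1,\dots,x_k):=p_\sA(x_1,x_1,\dots,x_k,x_k).
\]
For $m=2k-1$, let $\cZ\subseteq\rset^k$ be the common zero set of
$q_{\sA,1},\dots,q_{\sA,k}$, where
\[
q_{\sA,i}(x_1,\dots,x_k):=
p_\sA(x_1,x_1,\dots,x_{i-1},x_{i-1},x_i,x_{i+1},x_{i+1},\dots,x_k,x_k).
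\]
\end{dfn}

The hypothesis of the theorem is
\begin{equation}\label{eq:cond}
(x_1,\dots,x_k)\in\cZ\quad\Longrightarrow\quad
x_i=x_j\ \text{ for some }\ i\neq j.
\end{equation}
It enters only through the next lemma. This is the usual confluent Vandermonde
argument, of which \cite[Lem.~40]{dDS} is an explicit version.

\begin{lem}\label{lem:span}
Assume (\ref{eq:cond}). If $x_1,\dots,x_k\in\rset$ are distinct, then the
vectors $s_\sA(x_i)$, $s_\sA'(x_i)$, $i=1,\dots,k$, span $\rset^m$.
\end{lem}

\begin{proof}
By (\ref{eq:cond}), $p_\sA(\xi)\neq0$ for one of the argument lists
$\xi\in\rset^m$ in Definition~\ref{dfn:Z}. Put $J:=\{j:\xi_j=\xi_{j-1}\}$. The
pairs $\{j-1,j\}$, $j\in J$, are disjoint, and the right side of
(\ref{eq:schur}) has the form $g(z)\prod_{j\in J}(z_j-z_{j-1})$ with a
polynomial $g$ such that $g(\xi)\neq0$. Apply
$\prod_{j\in J}\partial/\partial z_j$ to (\ref{eq:schur}) and set $z=\xi$. The
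right side becomes $g(\xi)\neq 0$. The left side becomes a determinant whose
columns are among the given vectors.
\end{proof}

We can now prove the theorem of di~Dio and Schm\"udgen.

\begin{thm}[{\cite[Thm.~45]{dDS}}]\label{thm:main}
Let $0=d_1<\dots<d_m=2d$ and assume (\ref{eq:cond}). Then
\[
\cat_\sA=\cat_\sB=\cN_\sA=\cN_\sB=\left\lceil\frac m2\right\rceil.
\]
\end{thm}

\begin{proof}
If $f\in\cA$ is non-negative and has $k$ distinct real zeros $x_i$, then
$f(x_i)=f'(x_i)=0$. Its coefficient vector is then orthogonal to the spanning
vectors of Lemma~\ref{lem:span}, so $f=0$. Thus $r\leq k-1$, and
Corollary~\ref{cor:upper} gives $\cat_\sA,\cat_\sB\leq k$.

For both problems, the vectors representable by at most $k-1$ atoms lie in the
image of the polynomial map
$(\rset^2)^{k-1}\ni(v_1,\dots,v_{k-1})\mapsto\sum_is_\sB(v_i)$. This image has
measure zero because $2(k-1)<m$, while both moment cones have interior points.
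Hence $\cat_\sA,\cat_\sB\geq k$.

Each atom contributes at most $2$ to the rank of the derivative of either moment
map. (For $\sB$ in homogeneous coordinates, use Euler's identity
$2d\,s_\sB=x\partial_xs_\sB+y\partial_ys_\sB$.) So $\cN_\sA,\cN_\sB\geq k$. For
unit masses at $k$ distinct points $x_i$, resp.\ $(x_i,1)$, the derivative has
the vectors of Lemma~\ref{lem:span} among its columns. So
$\cN_\sA=\cN_\sB=k$.
\end{proof}

The proof is complete, and we close with two complements. The first shows that
the atom $x$ in Proposition~\ref{prop:interior} cannot be chosen arbitrarily.

\begin{exa}
Let $\sA=\{1,x,x^3,x^4,x^6\}$. A non-negative element of $\cA$ with three real
zeros is a multiple of $(x^3+ax^2+bx+h)^2$, where the cubic has three real
zeros. The absence of $x^5$ and $x^2$ forces $a=b=0$, but $x^3+h$ has only one
real zero. On the other hand,
\[
f:=(x^2+2x-2)^2=x^4+4x^3-8x+4\in\cA
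\]
has the two zeros $x_\pm=-1\pm\sqrt3$. Hence $r=2$. Put
\[
t:=s_\sA(x_+)+s_\sA(x_-)+e,\qquad s:=t+s_\sA(0).
\]
Then $s\in\inter\cS_\sB$ by (\ref{eq:boundary}). Since $L_s(f)=f(0)>0$, the
largest mass that can be removed from $s$ at $0$ is $1$, and the remainder is
$t$. But $t\notin\cS_\sA$. Indeed, as $L_t(f)=0$, a representing measure on
$\rset$ would be supported on $\{x_+,x_-\}$, whereas $s_\sA(x_+)$, $s_\sA(x_-)$,
$e$ are linearly independent.
\end{exa}

\begin{rem}
Condition (\ref{eq:cond}) can hold only for odd $m$. To see this, subtract from
any $s\in\cS_\sB$ the largest multiple of $e$ that leaves it in $\cS_\sB$. The
remainder is a boundary point, so $s$ has a representation (\ref{eq:rep}) with
$\ell\leq r$. Thus $\cS_\sB$ lies in the image of a polynomial map in $2r+1$
variables, and $m\leq 2r+1$. Under (\ref{eq:cond}) we have $r\leq k-1$, and
therefore $m=2k-1$.
\end{rem}

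\end{document}
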